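# Normal Forms of Quad-Graph Equations Linearizable by Lattice-Dependent Multipoint and Hopf–Cole Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quad-graph equations without first integrals that are linearized by a nondegenerate transformation on any finite number of points. The equation, the transformation and the linear equation may all depend on the lattice site. We prove that one point transformation brings the equation, on every quad, to one of six normal forms, and we give a corresponding structure theorem for Hopf–Cole transformations. For an autonomous equation a multipoint transformation can always be replaced by one on at most two points, while a periodic multilinear example needs three.

## 1 Introduction

Levi and Scimiterna [1] gave necessary conditions for an autonomous quad-graph equation to be linearizable by a one-point, two-point or Hopf–Cole transformation. They left open transformations on more points, nonautonomous transformations and lattice-dependent linear equations. Their conditions were applied to quadratic multilinear equations in [2], and the autonomous one-point problem was completed in [3, 4]. These works fix the stencil in advance, as does the continuous study [5]. Here we treat the three open extensions together.

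We consider the equation
$$F_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0 \tag{1.1}$$
near a solution $\bar u$ at which all four partial derivatives of every $F_{n,m}$ are nonzero. Functions are holomorphic germs at $\bar u$ in finitely many variables. The values of $u$ on any *cross*, that is, a row and a column, are independent coordinates. The linear equation is
$$v_{n,m}+a_{n,m}v_{n+1,m}+b_{n,m}v_{n,m+1}+c_{n,m}v_{n+1,m+1}=0, \tag{1.2}$$
with nonzero coefficients.

A *multipoint transformation* has the form
$$v_{n,m}=g_{n,m}(u_{n+i,m+j};\ |i|,|j|\le N), \tag{1.3}$$
with $N$ arbitrary. A *generalized Hopf–Cole transformation* is a compatible pair
$$v_{n+1,m}=h^{(1)}_{n,m}v_{n,m},\qquad v_{n,m+1}=h^{(2)}_{n,m}v_{n,m}, \tag{1.4}$$
where $h^{(1)},h^{(2)}$ are nonvanishing functions on such a stencil. In this case $v_{0,0}\neq0$ is one more coordinate. A transformation linearizes (1.1) if $v$ satisfies (1.2) whenever $u$ satisfies (1.1).

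We make three assumptions throughout.

**(A) The order is the same at all sites.** Take as initial data row $m$ and a column far to the left. There is an integer $d$, independent of $(n,m)$, such that $v_{n,m}$ does not depend on $u_{j,m}$ for $j>n+d$ and has nonzero derivative at $\bar u$ with respect to $u_{n+d,m}$. For (1.4) this is required of $v_{n,m}/v_{n-1,m}$. The same holds in the other three directions, each with its own integer.

**(B) The linear equation is nondegenerate.** It has no nonzero solution supported in finitely many rows or in finitely many columns.

**(C) There are no first integrals.** No nonconstant function can be expressed, for every large $n$, through the values of $u$ and $v$ within a fixed distance of $(n,0)$. The same holds for $(0,m)$ and large $m$.

For autonomous transformations (1.3), these assumptions hold automatically at a generic solution when $c\ne ab$ (Section 5.1). When $c=ab$ the linear equation factorizes, and the problem includes that of listing all equations with a first integral. We do not treat that case, nor Darboux integrable equations such as the one in [6].

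Our method lifts the superposition symmetries of (1.2), an idea due to Kumei and Bluman [7] and used on the lattice in [4]. The lifted fields are related to Habibullin's characteristic vector fields [8]. Pairs of commuting Lie algebras play a similar role in the theory of Darboux integrability [9]. The generic nonlinear normal form below is Nieszporski's discrete Goursat equation [10, Eq. (60)], whose linearization is known. What is new is that only this equation and four degenerate relatives can occur.

In Section 2 we show that the lifted fields generate a two-step nilpotent Lie algebra. Section 3 gives the normal forms for multipoint transformations, and Section 4 treats Hopf–Cole transformations. Section 5 contains examples and Section 6 the remaining problems.

## 2 The Lie algebra of a linearizing transformation

We treat (1.3) and (1.4) together. A vector field is a derivation of the ring of functions. It *kills* a set of sites if it annihilates $u$ there, and it is *vertical* if it annihilates every $v_{n,m}$. For (1.4) let $E$ be the scaling field, $Eu=0$, $Ev=v$. For (1.3) put $E=0$.

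For each $n$ choose a solution $\sigma$ of (1.2) that vanishes on the columns $\le n-d$ but not on the next column. It is then nonzero at every site of that column. Let $L_n$ kill the columns $\le n$ and annihilate $v_{n-d,0}$. By (A), the equations $L_nv_{j-d,0}=\sigma_{j-d,0}$ determine $L_nu_{j,0}$ successively for $j>n$.

Again by (A), $L_nv$ vanishes on the columns $\le n-d$. In the Hopf–Cole case this is because $L_n$ annihilates the horizontal ratios there and the vertical ratios far to the left. Since $L_nv$ solves (1.2) and equals $\sigma$ on row $0$, we get $L_nv=\sigma$. By (1.1), $L_nu_{n+1,m}\ne0$ at $\bar u$ for all $m$.

In the same way we construct $R_n$, $B_m$ and $T_m$. They kill the columns $\ge n+1$, the rows $\le m$ and the rows $\ge m+1$, respectively. We call all these fields *generators*. They map $v$ to constants, so their commutators are vertical.

For a rectangle $\Pi=[n_1,n_2]\times[m_1,m_2]$ we use the following terms.

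- The *outer* generators are $L_n$ $(n\ge n_2)$, $R_n$ $(n<n_1)$, $B_m$ $(m\ge m_2)$ and $T_m$ $(m<m_1)$.
- The *inner* generators are $L_n,R_n$ $(n_1\le n<n_2)$ and $B_m,T_m$ $(m_1\le m<m_2)$.
- $\Pi$ is *large* if it contains a site $x$ whose distance from each side exceeds the moduli of the four integers in (A).

**Lemma 1.** *(a) A vertical field, or a vertical tangent vector at $\bar u$, that kills a large rectangle is zero. (b) A vertical field that kills a row or a column is zero.*

*Proof.* (a) The outer generators annihilate $v_x$ and act triangularly on the cross through $x$. Hence the field $Z$ is a combination of them, in which finitely many terms act on each coordinate. If $L_n$ is the first outer $L$ with a nonzero coefficient, then $Zv\neq0$ in column $n+1-d$ of the row of $x$. So no $L_n$ occurs. The other three families are excluded likewise.

(b) Let $Z$ kill column $n_0$. Then $Z=Z^++Z^-+\gamma E$, where $Z^+$ is a combination of the $L_n$ with $n\ge n_0$ and $Z^-$ of the $R_n$ with $n<n_0$. The solutions $Z^+v$ and $Z^-v$ of (1.2) vanish on a fixed left and a fixed right half-plane.

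On a square of side $j$ reaching into both half-planes, solutions of these two kinds span at most $2j$ of the $2j+1$ dimensions. So some nonzero linear form $\ell$ on the solutions vanishes on both kinds. In the Hopf–Cole case this gives $\gamma\,\ell(v)=0$. The solutions produced by the generators span all solutions on the square, so $\ell(v)$ is nonconstant and $\gamma=0$.

Thus $Z^+v=-Z^-v$ is supported in finitely many columns. It vanishes by (B), and $Z^\pm=0$ by triangularity. ∎

Lemma 1 gives
$$[L_n,L_k]=[R_n,R_k]=0,\qquad [L_n,R_k]=0\quad(n>k), \tag{2.1}$$
and the same relations for $B,T$. It also gives
$$[L_n,B_m]=[L_n,T_m]=[R_n,B_m]=[R_n,T_m]=0, \tag{2.2}$$
since these commutators kill a quadrant. In the Hopf–Cole case $[E,A]=-A$ for every generator $A$, because $[E,A]+A$ is vertical and kills a half-plane.

Let $M_\Pi$ be the space whose functions are those annihilated by the outer generators of $\Pi$. For large $\Pi$ these are the functions of $u$ on $\Pi$ and of $v_x$. For any other $\Pi$ we get $M_\Pi$ from a large rectangle by factoring out finitely many commuting generators, which are independent already on the variables $u$. Hence
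$$\dim M_\Pi=(n_2-n_1)+(m_2-m_1)+r,$$
with $r=1$ for (1.3) and $r=2$ for (1.4). In the second case $E$ does not vanish on $M_\Pi$. The inner generators commute with the outer ones, so they act on $M_\Pi$.

We use two elementary facts about germs of holomorphic vector fields.

**(F1)** A Lie algebra normalized by fields that span the tangent space has constant rank. Indeed, the ideal generated by its minors of a given size is stable under differentiation, so it is zero or the unit ideal.

**(F2)** A field $Z$ that commutes with a transitive Lie algebra and vanishes at the base point is zero. Indeed, all derivatives of $Zf$ vanish there, for every $f$.

**Lemma 2.** *Fix $n_1,m_1,m_2$. For large $n_2$, the inner $L_n,R_n$ generate a transitive Lie algebra on $M_\Pi$. The same holds with the two directions exchanged.*

*Proof.* The inner generators and $E$ span the tangent space and normalize this algebra, so its rank is constant. Its invariants are therefore the functions of some $k$ independent ones. They are functions on $M_{\{n\}\times[m_1,m_2]}$ for every $n\in[n_1,n_2]$. As $n_2$ grows, these rings of invariants decrease, and they stabilize once $k$ does. A limit $k>0$ would contradict (C). ∎

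Let $\mathfrak x$ be the complex vector space of vertical fields that commute with all $B_m,T_m$. Fix a large rectangle $\Pi_0$. If $Z\in\mathfrak x$ kills $\Pi_0$ at $\bar u$, then it vanishes at $\bar u$ by Lemma 1(a). It then vanishes identically, by Lemma 2 and the argument of (F2). Hence $\mathfrak x$ is finite-dimensional.

For $Z\in\mathfrak x$ and large $n$, the vertical field $[L_n,Z]$ kills $\Pi_0$, so it is zero. Also, the subspaces
$$\mathfrak x_j=\{Z\in\mathfrak x:\ [R_k,Z]=0\ \text{for all } k<j\}$$
decrease with $j$. We can therefore choose $n_0$ so that $\mathfrak x_{n_0}$ commutes with every $R_k$ and with every $L_n$, $n\ge n_0$.

Let $\mathfrak h$ be generated by the $L_n,R_n$ with $n\ge n_0$. By (2.1) and (2.2), $[\mathfrak h,\mathfrak h]\subset\mathfrak x_{n_0}$. So $[\mathfrak h,\mathfrak h]$ is central in $\mathfrak h$.

Now let $A,A'$ be any two of the $B_m,T_m$. Take a large $\Pi$ with $n_1=n_0$ for which they are inner and to which Lemma 2 applies. Choose $H,H'$ in the algebra generated by the inner $L_n,R_n$ so that $A-H$ and $A'-H'$ vanish at the base point of $M_\Pi$. Then
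$$[A-H,A'-H']=[A,A']+[H,H']$$
also vanishes there. This field commutes with the inner $L_n,R_n$, so it is zero on $M_\Pi$ by (F2). It is vertical, so it is zero everywhere by Lemma 1(a).

Thus $[A,A']=-[H,H']$. The left side commutes with all $L_n,R_n$, and the right side with all $B_m,T_m$. Exchanging the two directions completes the proof of the following theorem.

**Theorem 1.** *The span $\mathfrak z$ of the commutators of generators commutes with every generator.*

In particular $\mathfrak z$ acts on $M_x$ for every site $x$. Its rank $\rho_x$ there is constant. To see this, take $\Pi\ni x$ and apply (F1) to the algebra spanned by $\mathfrak z$ and those inner generators of $\Pi$ that are outer for $x$.

## 3 Linearization by a multipoint transformation

Here $M_x$ is a line. We choose a coordinate $U_x=\varphi_x(u_x)$ on it.

- If $\rho_x=1$, we choose $U_x$ so that the commuting fields of $\mathfrak z$ map it to constants.
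- If $\rho_x=0$, then for every generator $A$ the function $Au_x$ is annihilated by the outer generators of $x$. So all generators act on $M_x$ and commute there. We choose $U_x$ so that they map it to constants.

Fix a quad $Q$ with corner values $U_{00},U_{10},U_{01},U_{11}$ and inner generators $L,R,B,T$. These fields kill its left, right, bottom and top edges, and any three of them are independent on the three-dimensional space $M_Q$. Put $X=[L,R]$ and $Y=[B,T]$. Each $XU_{ij}$ is constant. Our choice of coordinates has one more consequence:

$(*)$ If $L,R,B,T$ and $\mathfrak z$ map a coordinate $\ell(u_{ij})$ to constants, then $U_{ij}$ is an affine function of $\ell$.

We shall obtain the following forms, where each root denotes a branch:
$$
\begin{aligned}
&\mathrm N_0: && U_{00}+U_{10}+U_{01}+U_{11}=0,\\
&\mathrm N_1: && \sqrt{U_{11}-U_{01}}=\alpha\sqrt{U_{10}-U_{00}}+\beta\sqrt{U_{01}-U_{00}},\quad \alpha^2-\beta^2=1,\ \ \alpha\beta\ne0,\\
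&\mathrm N_2: && \sqrt{U_{11}-U_{10}}-\sqrt{U_{11}-U_{01}}=U_{00},\\
&\mathrm N_3: && U_{01}-U_{10}=U_{00}U_{11},\\
&\mathrm N_4: && U_{11}-U_{01}=(U_{00}+U_{10})^2,\\
&\mathrm N_5: && \sqrt{U_{11}-U_{01}}-\sqrt{U_{10}-U_{00}}=1.
\end{aligned}
$$
By (F1) the rank of $L,R,X$ on $M_Q$ is constant. After exchanging the directions if necessary, there are three cases.

**1. $X=Y=0$ on $M_Q$.** Then $L,R,B$ are coordinate fields, and $T$ and the elements of $\mathfrak z$ have constant coefficients. By $(*)$ the four $U_{ij}$ are affine functions of three coordinates. This gives $\mathrm N_0$.

**2. $X=\gamma L+\delta R\ne0$.** The coefficients are annihilated by $B,T,X$. They are not both constant, since $[L,X]=[R,X]=0$ would then force $\gamma=\delta=0$.

Let $\tau$ and $\tau'$ be the nonzero linear combinations of the bottom and of the top values that $X$ annihilates. A nonconstant coefficient is a function of $\tau$ and also of $\tau'$. So $\tau$ and $\tau'$ are dependent, and both are annihilated by $B$ and $T$.

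Any three corner values are independent, so all four constants $XU_{ij}$ are nonzero, and $\gamma\delta\neq0$. Scale these constants to $1$. Then $U_{01}-U_{00}$ and $U_{11}-U_{10}$ are annihilated by both $L$ and $R$. Their difference is annihilated by all four fields, so it is constant. This gives $\mathrm N_0$ again.

**3. $L,R,X$ are independent.** They span a Heisenberg algebra, so in suitable coordinates
$$L=\partial_\xi,\qquad R=\partial_\eta+\xi\partial_z,\qquad X=\partial_z .$$
Since $B$ commutes with them,
$$B=b_1(\partial_\xi+\eta\partial_z)+b_2\partial_\eta+b_3\partial_z$$
with constant $b_i$. The field $T$, with constants $t_i$, and the elements of $\mathfrak z$ have the same form. Up to affine changes,
$$U_{00}=z-\frac{b_1\eta^2+2b_3\eta}{2b_2},\qquad U_{10}=z-\xi\eta+\frac{b_2\xi^2-2b_3\xi}{2b_1}.$$
By $(*)$, these are replaced by $U_{00}=\eta$ if $b_2=0$ and by $U_{10}=\xi$ if $b_1=0$. The same formulas with $t_i$ give $U_{01}$ and $U_{11}$. When $b_1b_2\neq0$,
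$$U_{10}-U_{00}=\frac{(b_2\xi-b_1\eta-b_3)^2-b_3^2}{2b_1b_2}. \tag{3.1}$$

Suppose first that $b_1t_2\ne b_2t_1$. The change $(\xi,\eta,z)\mapsto(\xi+\xi_0,\eta+\eta_0,z+\xi_0\eta)$ preserves $L,R$ and lets us take $b_3=t_3=0$. Put $\lambda=b_1/b_2$ and $\mu=t_1/t_2$.

- If none of $b_1,b_2,t_1,t_2$ vanishes, then
$$
\begin{aligned}
U_{10}-U_{00}&=\frac{(\xi-\lambda\eta)^2}{2\lambda},& U_{11}-U_{01}&=\frac{(\xi-\mu\eta)^2}{2\mu},\\
U_{01}-U_{00}&=\frac{(\lambda-\mu)\eta^2}{2},& U_{11}-U_{10}&=\frac{(\lambda-\mu)\xi^2}{2\lambda\mu}.
\end{aligned}\tag{3.2}
$$
This is $\mathrm N_1$ with $\alpha^2=\lambda/\mu$ and $\beta^2=(\lambda-\mu)/\mu$.
- If exactly one vanishes, a symmetry of the square lets us take $b_2=0$. Then $U_{00}=\eta$, $U_{11}-U_{10}=\xi^2/(2\mu)$ and $U_{11}-U_{01}=(\xi-\mu\eta)^2/(2\mu)$. This is $\mathrm N_2$.
- If two vanish, we may take $b_2=t_1=0$. Then $(U_{00},U_{10},U_{01},U_{11})=(\eta,\,z-\xi\eta,\,z,\,\xi)$. This is $\mathrm N_3$.

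Now suppose that $b_1t_2=b_2t_1$. Neither $b_1=t_1=0$ nor $b_2=t_2=0$ is possible, since two corners would carry the same function. Two possibilities remain.

- One of the pairs is zero, say $b_1=b_2=0$ with $t_1t_2\neq0$. Then (3.1) for the top edge gives $\mathrm N_4$.
- All four numbers are nonzero. Scale $T$ so that $(t_1,t_2)=(b_1,b_2)$. Then $t_3\ne b_3$, and (3.1) gives $\mathrm N_5$.

The equation itself fixes the directions of the four fields. Let $L^0,R^0,B^0,T^0$ have these directions. The distributions $\langle L,R\rangle$ and $\langle B,T\rangle$ are both involutive for $\mathrm N_0$. Exactly one is involutive for $\mathrm N_4,\mathrm N_5$, and neither is for $\mathrm N_1,\mathrm N_2,\mathrm N_3$.

In the last group write $L=fL^0$. By (2.2), $B^0\log f$ is the coefficient of $L^0$ in $[L^0,B^0]$, and likewise for $T^0$. Since $B^0,T^0,[B^0,T^0]$ are independent, $d\log f$ is expressed through derivatives of $F$. The same holds for $R$. So the equation determines $X$ up to a constant factor, and the vanishing of $Xu$ at a given corner is a differential identity for $F$. It holds at no corner for $\mathrm N_1$, at one for $\mathrm N_2$ and at two for $\mathrm N_3$.

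Suppose that every quad has type $\mathrm N_1$. On each quad $Y$ is a nonzero constant multiple of $X$, and adjacent quads share $X$ or $Y$. So the ratios of the constants $XU_{ij}$ agree on common edges, and one rescaling of the $U_x$ makes them all equal to $1$.

On each edge $xy$ there is then a constant $\kappa$ such that $U_y-U_x+\kappa$ is the square appearing in (3.2). Both adjacent quads give the same $\kappa$: on a horizontal edge $(L(U_y-U_x))^2$ is a nonzero multiple of $U_y-U_x+\kappa$, and on a vertical edge the same holds with $B$. By (3.2) these constants sum to zero around each quad, so shifts of the $U_x$ remove them. This proves our main result.

**Theorem 2.** *Let (1.1) be linearized by a multipoint transformation, with any $N$, under (A)–(C). There is a point transformation $U_{n,m}=\varphi_{n,m}(u_{n,m})$ after which the equation on every quad is one of $\mathrm N_0,\dots,\mathrm N_5$, up to a symmetry of the square and affine changes of the four corner values.*

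*If every quad has type $\mathrm N_0$, the equation is linear in $U$. If every quad has type $\mathrm N_1$, then $U$ can be chosen so that the equation is exactly the Goursat equation $\mathrm N_1$ on the whole lattice, with $\alpha,\beta$ depending on $(n,m)$.*

Conversely, the Goursat equation is linearized by two points [10]. The functions $v=\sqrt{U_{10}-U_{00}}$ and $w=\sqrt{U_{01}-U_{00}}$ satisfy
$$v_{01}=\alpha v+\beta w,\qquad \pm w_{10}=\beta v+\alpha w,$$
and eliminating $w$ gives an equation (1.2).

Now let (1.1) be *autonomous*, meaning that its germs lie on one connected hypersurface on which the four partial derivatives are nonzero. The transformation may still depend on the site. A differential identity for $F$ holds on all quads or on none, so all quads belong to the same one of the three groups above.

In the group $\mathrm N_1,\mathrm N_2,\mathrm N_3$, if $Xu$ vanished at some corner, then $[L_n,R_n]$ would kill a whole column. This contradicts Lemma 1(b), so only $\mathrm N_1$ occurs.

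In the group $\mathrm N_4,\mathrm N_5$, say with $\langle B,T\rangle$ involutive, each quad reads $\tau'=\Phi(\tau)$. Here $\tau$ and $\tau'$ are linear combinations of the bottom and of the top values. If $[L_n,R_n]$ were nonzero on every horizontal edge between columns $n$ and $n+1$, its invariant on these edges would be a first integral. So it vanishes on one of them.

Both quads adjacent to that edge have type $\mathrm N_4$. The function $\Phi$ is quadratic on the upper quad and the inverse of a quadratic on the lower one. But the ratios $F_{u_{00}}/F_{u_{10}}$ and $F_{u_{01}}/F_{u_{11}}$ determine $\tau$ and $\tau'$ up to affine changes, so $\Phi'''=0$ is a differential identity for $F$. This contradiction excludes the whole group.

Finally let (1.1) be *multilinear*, not necessarily autonomous. Label the corners $i,j,k,l$, and eliminate $u_l$ from $du_j/du_k=-F_{u_k}/F_{u_j}$. The result is a polynomial of degree at most two in $u_j$. So, as $u_i,u_k$ vary, these functions of $u_j$ span at most three dimensions, and this property is invariant under point transformations.

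For $\mathrm N_1$, $\mathrm N_4$ and $\mathrm N_5$, with $v,w$ as above, the derivative $dU_{10}/dU_{01}$ equals
$$-\frac{v(\beta v+\alpha w)}{w(\alpha v+\beta w)},\qquad -\frac1{2(U_{00}+U_{10})},\qquad -\frac{v}{v+1},$$
respectively. For $\mathrm N_2$ we have $dU_{10}/dU_{00}=-2\sqrt{U_{11}-U_{10}}$. Each of these functions of $U_{10}$ has a pole or branch point that moves with the parameters, so each family spans an infinite-dimensional space. We have proved the following.

**Theorem 3.** *Under the hypotheses of Theorem 2:*

1. *An autonomous equation is equivalent, by a lattice-dependent point transformation, to a linear equation or to the Goursat equation. It is therefore linearized by a transformation on at most two points.*
2. *A multilinear equation has only quads of types $\mathrm N_0$ and $\mathrm N_3$.*
3. *An autonomous multilinear equation is linearized by a point transformation.*

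## 4 Linearization by a generalized Hopf–Cole transformation

Now $\dim M_x=2$. We have $[E,A]=-A$ for generators and $[E,S]=-2S$ for $S\in\mathfrak z$. Call a function $f$ *linear* if $Ef=f$ and $Af$ is constant for every generator $A$. Call it *quadratic* if $Ef=2f$ and $AA'f$ is constant for all generators $A,A'$.

The $\mathfrak z$-invariant functions on any $M_\Pi$ are preserved by all generators. On them the generators commute, and they act transitively by Lemma 2. So there are coordinates $f$ for these invariants with all $Af$ constant. Since $A(Ef-f)=0$, adding a constant makes $f$ linear. In particular $M_x$ carries $2-\rho_x$ independent linear functions.

To find the remaining coordinates, note the following consequence of Theorem 1. If $\mathfrak z$ maps a function $s$ on $M_x$ to constants, then $AA's$ is annihilated by $\mathfrak z$ and by the outer generators of $x$. It is thus a $\mathfrak z$-invariant on $M_x$, and so is $Es-2s$.

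If $\rho_x=2$, take coordinates $s,s'$ on which $\mathfrak z$ acts by translations. All invariants are constant, so adding constants makes $s,s'$ quadratic.

If $\rho_x=1$, let $\psi$ be the linear function, and choose $S\in\mathfrak z$ and $s$ with $Ss=1$. Any other element of $\mathfrak z$ equals $f(\psi)S$ on $M_x$ with $Ef=0$, so $f$ is constant. Fix a generator $A_0$ with $A_0\psi\ne0$, and add a function of $\psi$ to $s$ so that $A_0^2s=0$. Then $A_0^2(Es-2s)=0$, so $Es-2s$ is affine in $\psi$. Adding an affine function of $\psi$ to $s$ removes it. Each $AA's$ is now a function of $\psi$ annihilated by $E$, hence constant, so $s$ is quadratic.

The invariants of $E$ on $M_x$ are the functions of $u_x$. Therefore
$$U_x=\frac{\psi'_x}{\psi_x}\ \ (\rho_x=0),\qquad U_x=\frac{s_x}{\psi_x^2}\ \ (\rho_x=1),\qquad U_x=\frac{s'_x}{s_x}\ \ (\rho_x=2) \tag{4.1}$$
is a nonconstant meromorphic function of $u_x$ alone.

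On a quad $Q$ the corner functions include a coordinate system of the four-dimensional space $M_Q$. Among the quadratic ones choose a maximal set $z_1,\dots,z_k$ on which $\mathfrak z$ acts by independent translations. Complete it by linear functions $y_1,\dots,y_{4-k}$. Each $\psi$ is then a linear form in $y$, and each $s$ is a linear form in $z$ plus a quadratic form in $y$.

Two cases can be made fully explicit.

**1. $\rho_x=0$ everywhere.** An edge $xy$ carries a three-dimensional space of linear functions. The planes belonging to its two ends meet in a line. Thus $\psi_x\,l_{xy}(U_x)=\psi_y\,l_{yx}(U_y)$, with nonzero polynomials $l$ of degree at most one. Multiplying around the oriented boundary of a quad gives
$$\prod_{xy\subset\partial Q}\frac{l_{xy}(U_x)}{l_{yx}(U_y)}=1 . \tag{4.2}$$
This is the Hietarinta equation [11] with lattice-dependent parameters, unless it is an identity. In that case the four corners share one linear function $\ell$. The function $\ell$ and one further linear function from each corner are linearly dependent. Dividing by $\ell$ gives an affine relation between Möbius functions of the four $U_x$.

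**2. $\rho_x=1$ everywhere, and $\psi_x,\psi_y$ are independent on every edge.** Then $\mathfrak z$ has rank one on each edge. We can scale the $s_x$ so that it translates them all equally, and then
$$s_y-s_x=P_{xy}(\psi_x,\psi_y) \tag{4.3}$$
with quadratic forms $P_{xy}$. Two edges at a corner $x$ generate the functions on $M_Q$, so $s_x$ and their three $\psi$'s are independent. Hence $\psi$ satisfies an equation of the form (1.2), and (4.3) is a conservation law of it. The ratio $\omega=\psi_y/\psi_x$ is determined by
$$U_y\,\omega^2-U_x=P_{xy}(1,\omega), \tag{4.4}$$
which is a two-point Hopf–Cole transformation.

**Theorem 4.** *Let (1.1) be linearized by a generalized Hopf–Cole transformation, with any $N$, under (A)–(C). After a point transformation, invertible at generic values, the field has the form (4.1). On every quad the equation is then algebraic. It is parametrized by ratios of weighted homogeneous polynomials of weight at most two in four variables of weight one or two.*

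*In case 1 each quad is given by (4.2) or is linear in Möbius functions of the corner values. In case 2 the equation is obtained by substituting the ratios (4.4) into a linear equation (1.2).*

## 5 Examples

### 5.1 Autonomous transformations and the Hietarinta equation

Let the equation, the coefficients $a,b,c$ and a nonconstant $g$ be autonomous, with $c\neq ab$. As usual in this setting, we take $\bar u$ generic and identities to be invariant under shifts. We show that (A)–(C) hold.

Write (1.2) as $(a+c\,\mathsf S)v_{n+1}=-(1+b\,\mathsf S)v_n$, where $\mathsf S$ shifts $m$. If a nonzero solution vanishes on a left half-plane, the $j$-th column after its first nonzero one is
$$(-a/c)^m\times(\text{a polynomial in } m \text{ of degree exactly } j). \tag{5.1}$$
Analogous statements hold in the other directions. This proves (B). It also shows that the solutions vanishing on some right half-plane give all solutions on any finite rectangle.

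Assumption (A) can fail only if, say, $v$ is annihilated by every field that kills a left half-plane. Then all $v_{j,0}$ with $j\geq0$ are functions on one finite column segment, so their variations form a finite-dimensional space. By the analogue of (5.1), (A) then fails in both vertical directions. Repeating the argument, it fails in all four, and $v$ is constant.

A first integral in the direction $n$ gives a nonzero 1-form on a column segment that is annihilated by all $R_n$. Its shifts in $m$ give infinitely many independent such forms. The vertical vectors form a finite-dimensional space by Lemma 1(a), so some nonzero combination of these forms is a finite combination of the $dv_{n,m}$. It vanishes on all solutions that are zero on a right half-plane, hence on all solutions. This contradiction proves (C).

Consider now the Hietarinta equation
$$\frac{u_{00}+e_2}{u_{00}+e_1}\,\frac{u_{11}+o_2}{u_{11}+o_1}=\frac{u_{10}+e_2}{u_{10}+o_1}\,\frac{u_{01}+o_2}{u_{01}+e_1}$$
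with distinct parameters. It is multilinear, so by Theorem 3 a multipoint linearization would make it linear in some $U_x$. Then $U_x$ would be affine in both $\log\frac{u+e_2}{u+e_1}$ and $\log\frac{u+o_2}{u+o_1}$, which is impossible. So no autonomous transformation (1.3), on any number of points, maps it to (1.2) with $c\ne ab$. One and two points were excluded in [1].

### 5.2 A multilinear equation that needs three points

Write $p$ for $u$ at the sites (odd, even), $q$ at the sites (even, odd), and $s$ at the others. Fix $\kappa\neq0,1$. On the quad with lower left corner $(n,m)$ impose
$$s_{\rm odd,odd}-s_{\rm even,even}=\kappa_{n,m}\,pq, \tag{5.2}$$
where $\kappa_{n,m}=\kappa$ if $n$ and $m$ are both even, and $\kappa_{n,m}=1$ otherwise. Every quad has type $\mathrm N_3$. Take $\bar u$ with $p,q$ nowhere zero.

Denote neighbours by compass points. At a $p$-site and at a $q$-site, respectively, (5.2) gives
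$$
\begin{aligned}
(s_E-s_W)/p&=\kappa q_{NW}-q_{NE}=q_{SW}-q_{SE},\\
(s_E-s_W)/q&=\kappa p_{SE}-p_{SW}=p_{NE}-p_{NW}.
\end{aligned}
$$
So $p$ and $q$ solve constant-coefficient equations with $c\neq ab$ on the doubled lattice. They determine $s$ up to a constant.

At a site $x$ put $(f_1,f_2)=(u_W,u_E)$ if $x$ is an $s$-site, and $(f_1,f_2)=(u_x,(u_E-u_W)/u_x)$ otherwise. These are linear forms in $p,q$. Let $f_i^0$ be their values on fixed exponential solutions $p^0,q^0$ with generic exponents, and define the three-point transformation
$$v_x=f_2^0f_1-f_1^0f_2 . \tag{5.3}$$

Assumption (A) is clear in the horizontal directions. A variation whose first nonzero row is $m$ changes $p$ or $q$ on that row by a nonzero geometric sequence of fixed ratio. Since the exponents are generic, it changes every $v_{n,m}$, so (A) also holds vertically.

The four values of $v$ on a quad depend on $4\times2$ sites, which carry five independent variables. They are linear forms in $p,q$, so they are invariant under $s\mapsto s+\mathrm{const}$, and they vanish on $(p^0,q^0)$. Hence they span at most three dimensions. Any three are independent by (A), so $v$ satisfies an equation (1.2).

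Every solution of that equation comes from a pair $(p,q)$. Vanishing of $v$ on a half-plane forces $(p,q)$ to be a multiple of $(p^0,q^0)$ there. For a solution supported in a strip, subtracting such a multiple gives a pair that is zero on one side and proportional to $(p^0,q^0)$ on the other. By (5.1) this pair is zero, which proves (B).

The construction of the generators and Lemma 1 do not use (C). The generators map $p,q$ to constants, so $[L_n,R_n]$ is a multiple of the translation of $s$. It is nonzero, because $\langle L,R\rangle$ is not involutive for $\mathrm N_3$. A first integral in the direction $n$ is annihilated by $L_n$ and $R_n$ for large $n$, so it depends only on $p,q$. Its differential vanishes on all pairs that are zero on a right half-plane, so it is constant. The direction $m$ is similar, and (C) follows.

For any linearizing transformation satisfying (A) and (B), the vertical field $X$ is the translation of $s$, since the equation determines it. A function $v$ of one site, or of the two ends of an edge, would therefore depend only on the $p$ or $q$ there. This contradicts (A). So (5.2) is linearized by three points, but by no such one-point or two-point transformation. Statements 1 and 3 of Theorem 3 thus fail already for equations of period two.

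## 6 Conclusions

Under (A)–(C), multipoint linearizability leaves only six forms on each quad, whatever the stencil and the dependence on the site. For autonomous equations only the linear and Goursat equations remain, and both are linearizable. For Hopf–Cole transformations the field is always one of the ratios (4.1).

Some questions remain. When quads of types $\mathrm N_2,\dots,\mathrm N_5$ occur, or types are mixed, Theorem 2 is only a necessary condition. Example (5.2) realizes one such arrangement, but we have not listed them all. We have also not listed the Hopf–Cole patterns outside the two cases of Section 4. Transformations whose order changes from site to site, and equations with first integrals, are not covered.
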